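# Power-law memory tails and their exponent in a localizable central spin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time form of the Nakajima–Zwanzig memory kernel of a qubit coupled centrally to a random-field Heisenberg ring of $L$ spins. For every finite bath, at any strength of disorder, interaction and coupling, we prove that the kernel of the disorder-averaged population is a finite sum of nondecaying modes plus a nonvanishing power-law tail, with a rational exponent and possible logarithmic factors. The nonoscillating part of the tail, $t^{-2-\zeta}$, always has $\zeta>1$. This excludes the range $0<\zeta<1$ proposed by Ng and Rabani. For large baths at infinite temperature and generic coupling we show that $\zeta\le2$, with equality after almost any small perturbation. We also bound the error of finite-time estimates of the infinite-time population, with no assumption on level statistics, and show that the averaged population must undershoot its limit. Finally, we prove that the rate of any exponential growth of the kernel is $O(L^{-1/4})$.

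## 1. Introduction

A single spin coupled to many others describes electron spins in quantum dots and defect centers in solids. Its relaxation is often far from Markovian, even when the surrounding spins do not interact with each other [1]. If they are both interacting and disordered they may be many-body localized, and the central spin can then destroy the localization by mediating long-ranged interactions. With a coupling that scales inversely with the size of the bath, both localized and thermalizing behavior have been found [2, 3].

The thermalizing regime is hard to simulate for long times. One remedy is to compute the Nakajima–Zwanzig memory kernel [4, 5] at short times and infer the steady state from it [6]. This requires knowing how the kernel decays. Ng and Rabani [7] studied that question for the localizable central spin. From the symmetry of the kernel's poles they argued against exponential decay. They then fitted finite-bath data to a tail $t^{-2-\zeta}$ with $0<\zeta<1$ and used the fit to extrapolate populations, noting that they had no proof of the tail. They also found kernels that grow exponentially, and left open whether the growth survives in large baths.

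Later studies have located complex eigenvalues of projected Liouvillians in other models [8] and removed unstable modes from truncated kernel equations [9]. Analyticity and decay of the kernel have been derived from an assumed spectral representation, whose verification is left to each model [10]. Separately, random matrix theory predicts that averaged dynamics in chaotic systems dips below its final value and then approaches it as $t^{-2}$ [11]. We know of no proof of a power-law tail, or of a bound on its exponent, for the interacting central spin.

In this paper we prove both, for the model of [3, 7]:

$$
H=H_B+g\,\vec S_0\cdot\vec S,\qquad H_B=\sum_{i=1}^L h_iS_i^z+J\sum_{i=1}^L\vec S_i\cdot\vec S_{i+1},\qquad g=\frac{\gamma}{L}. \tag{1}
$$

Here $\vec S_0$ is the qubit and $\vec S=\sum_{i=1}^L\vec S_i$ is the total spin of a ring with an even number $L$ of spins-1/2. The fields $h_i$ are independent and uniform on $[-W,W]$. We take $J\ge0$ and $\gamma,W>0$. No assumption is made about localization or thermalization.

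We first define the kernel and the spectral measure behind it. Section 2 treats fixed times, then long times, then the exponent of the tail. Section 3 concerns the extraction of infinite-time populations, and section 4 the exponential growth.

### 1.1. The scalar memory kernel

The qubit starts in its down state $|0\rangle$, so that $\rho=|0\rangle\langle0|\otimes\rho_B$. The bath state $\rho_B$ has zero magnetization, is independent of the fields, and is real in the $S^z_i$ basis. We assume that it is not made up only of total-spin singlets. The main examples are the *product states* of $S_i^z$ eigenstates, such as the Néel state used in [7], and their uniform mixture, which we call the *infinite-temperature state*.

The dynamics stays in a magnetization sector of dimension $D=\binom{L+1}{L/2}$, where $H$ is real symmetric. In this sector the projector $\Pi$ onto $|0\rangle$ has rank $r=\binom{L}{L/2}$. The population $p(t)=\operatorname{Tr}[\Pi e^{-iHt}\rho\, e^{iHt}]$ defines the kernel $K$ through

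$$
\dot p(t)=-\int_0^t K(t')\,p(t-t')\,dt',\qquad \tilde K(z)=\frac1{\tilde p(z)}-z, \tag{2}
$$

where a tilde denotes the Laplace transform. The kernel $K_{\rm avg}$ is defined in the same way from the disorder average $\overline p$. We write $P(z)$ for the Laplace transform of $\overline p$.

### 1.2. Disorder averaged spectral measure

Let $E_m$ be the eigenvalues of $H$. For any real $\omega$, the product $\prod_{m\ne n}(E_m-E_n-\omega)$ is a polynomial in the fields. It does not vanish identically. Indeed, for $h_i=2^i\lambda$ and $\lambda\to\infty$, the matrix $H/\lambda$ tends to a diagonal one with distinct entries, because the bath configuration fixes the state of the qubit. Hence the spectrum is almost surely simple, and no value of a level difference has positive probability.

In a real eigenbasis put $w_{mn}=\rho_{mn}\Pi_{mn}$, and define

$$
p^\infty=\overline{\sum_m w_{mm}},\qquad \mu=\overline{\sum_{m\ne n}w_{mn}\,\delta_{E_m-E_n}} .
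$$

The signed measure $\mu$ is even, has compact support, and has no atoms. In terms of it,

$$
\overline p(t)=p^\infty+\int\cos\omega t\,d\mu(\omega),\qquad P(z)=\frac{p^\infty}{z}+\int\frac{d\mu(\omega)}{z-i\omega}. \tag{3}
$$

Since $\rho\le\Pi$, we have $\sum_m w_{mm}\ge\sum_m\rho_{mm}^2\ge1/D$, so $p^\infty>0$. Since $\int\omega^2d\mu=\frac{g^2}{2}\operatorname{Tr}(\rho_BS^+S^-)>0$, the measure is not zero. At infinite temperature $w_{mn}=\Pi_{mn}^2/r$, so $\mu$ is positive.

## 2. Results

### 2.1. Fixed times

We begin with the limit $L\to\infty$ at fixed $t$, in which [7] argued against exponential decay. Let the bath start in a product state $\phi$, and let $S^\pm(t)$ evolve under $H_B$.

**Result 1.** *For any fields with $L^{-1}\sum_ih_i^2$ bounded, and uniformly on bounded time intervals,*

$$
K(t)=\frac{\gamma^2}{4L}\Big[\chi_L(t)+O(L^{-1/2})\Big],\qquad \chi_L(t)=\frac1L\frac{d^2}{dt^2}\Big\|\int_0^tS^-(t')\phi\,dt'\Big\|^2. \tag{4}
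$$

*The same holds for $K_{\rm avg}$ with $\overline{\chi_L}$. The function $\chi_L$ does not depend on $\gamma$.*

A similar reduction to bath correlations was argued by a cumulant expansion in [12]. We use the Lieb–Robinson bound, whose constants do not depend on on-site fields [13, 14]. It approximates $S_i^\pm(t)$ by an operator supported within distance $\ell$ of site $i$, with error at most $ce^{cJt-\ell}$. Throughout, $c$ denotes an absolute constant.

The state $\phi$ factorizes and $\langle S_i^\pm(t)\rangle=0$, so two-point functions decay exponentially outside the light cone. Summing them gives

$$
\|S^-(t)\phi\|^2\le cL(1+Jt),\qquad \Big\|\sum_ih_iS_i^-(t)\phi\Big\|^2\le c(1+Jt)\sum_ih_i^2. \tag{5}
$$

At bounded times we also have $\|S^+(t)S^-(t')\phi\|^2=O(L^2)$. To see this, write each $S_i^\pm$ as a sum over $\ell$ of mean-zero operators of range $\ell$ and norm $O(e^{-\ell})$. A product of four such operators has zero mean unless each support meets another. For given ranges this leaves $O(L^2(1+\ell_{\max})^3)$ choices of sites, and the sum over ranges converges.

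Write the full state as $|0\rangle e^{-iH_Bt}\psi_0+|1\rangle e^{-i(H_B-g/2)t}\psi_1$. Then

$$
i\dot\psi_0=B^\dagger\psi_1,\qquad i\dot\psi_1=B\psi_0,\qquad B(t)=\tfrac g2e^{-igt/2}S^-(t), \tag{6}
$$

and $1-p=\|\psi_1\|^2$. We have $\|B\|\le\gamma/2$. The exchange term commutes with $S^-$, so $\dot S^-(t)=-i\sum_ih_iS_i^-(t)$ and $\|\dot B\|=O(1)$.

Let $\xi(t)=-i\int_0^tB(t')\phi\,dt'$. By (5), $\xi$, $\dot\xi$ and $\ddot\xi$ are $O(L^{-1/2})$. The pair $(\phi,\xi)$ solves (6) up to the residual $B^\dagger\xi$, which is $O(1/L)$ by the four-point bound. The evolution is unitary, so Duhamel's formula gives $\psi_0-\phi=O(1/L)$ and $\psi_1-\xi=O(1/L)$.

Substituting in (6) shows that $\dot\psi_0$, $\dot\psi_1-\dot\xi$ and $\ddot\psi_1-\ddot\xi$ are also $O(1/L)$. Hence $-\ddot p=\partial_t^2\|\xi\|^2+O(L^{-3/2})$. Dropping the phase $e^{-igt/2}$ changes this by $O(L^{-2})$. Finally, differentiating (2) gives $K=-\ddot p-K*\dot p$. As $\dot p$ and $\ddot p$ are $O(1/L)$, Gronwall's inequality gives $K=-\ddot p+O(L^{-2})$. This proves (4). The estimates are uniform in the fields, so they can be averaged.

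Two consequences shape what follows. First, the rescaled kernel at fixed $t$ cannot detect a transition driven by $\gamma$. Second, pole symmetry does not exclude fast decay. At $J=0$ we have $\chi_L=\frac2L\sum_{i\,{\rm up}}\cos h_it$. For Gaussian fields of variance $\sigma^2$ this converges to $e^{-\sigma^2t^2/2}$, although the poles have the symmetry used in [7] at every $L$. A different argument is therefore needed. From now on we take $t\to\infty$ at fixed $L$, as one does when extrapolating the population of a given bath.

### 2.2. Long times

**Result 2.** *For every $L,J,\gamma,W$ and $\rho_B$ as above, there are a rational $\alpha$, an integer $k$, and a nonzero finite sum of sinusoids $Q$ (possibly constant) such that*

$$
K_{\rm avg}(t)=M(t)+t^{-\alpha}(\ln t)^k\big[Q(t)+O(1/\ln t)\big]. \tag{7}
$$

*Here $M$ is a finite combination of modes $t^ne^{z_lt}$, where the $z_l$ are zeros of $P$ with $\operatorname{Re}z_l\ge0$. If $K_{\rm avg}$ tends to zero, then $M=0$. In no case does $K_{\rm avg}$ decay faster than every power.*

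That a spectral threshold prevents exponential decay is an old idea [15]. To obtain (7) we must control all the singularities of $\mu$, and also those of $1/P$. We do so in four steps.

*The spectral density.* We need two published facts about globally subanalytic functions, a class that contains the semialgebraic functions.

- A function is called *constructible* if it is a finite sum of products of globally subanalytic functions and logarithms of positive ones. If $G(\omega,h)$ is constructible and integrable in $h$ for every $\omega$, then $\int G\,dh$ is constructible ([16]; theorem 1.3 of [17]).
- A globally subanalytic function of one variable is analytic outside a finite set. On each side of any point it has a convergent expansion in powers of $x^{1/d}$, for some integer $d$, with finitely many negative powers [18].

These facts are known to yield asymptotic expansions of oscillatory integrals [19]. Here we apply them to $F(\omega)=\mu((-\infty,\omega])$, which is the integral over the cube $[-W,W]^L$ of

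$$
(2W)^{-L}\sum_{m\ne n}w_{mn}(h)\,\mathbf 1[E_m(h)-E_n(h)\le\omega].
$$

We set this integrand to zero where the spectrum is degenerate. It is bounded, and it is semialgebraic by the Tarski–Seidenberg theorem. So $F$ is constructible, and it is continuous by section 1.2.

It follows that $\mu$ has a density $f$, analytic outside a finite set $\{\omega_j\}$ in which we include $0$. For small $x>0$, each of $f(\omega_j\pm x)$ is a finite sum of terms

$$
x^a(\ln x)^n\,v(x),\qquad a\in\mathbb Q\cap(-1,0],\quad n\in\{0,1,2,\dots\},\quad v\text{ analytic at }0. \tag{8}
$$

*The transform near the imaginary axis.* Given $a$ and $n$, choose a polynomial $\Lambda$ with $e^{2\pi ia}\Lambda(\lambda+2\pi i)-\Lambda(\lambda)=\lambda^n$. This is a triangular linear system, solvable with degree at most $n+1$. The function $y^a\Lambda(\ln y)v(y)$, with $0<\arg y<2\pi$, then jumps by (8) across the positive axis.

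Up to a constant factor, the Cauchy transform of (8) has the same jump. Both functions are locally integrable and have the same distributional $\bar\partial$ derivative near $0$. There is no point mass at $0$ because $a>-1$. Their difference is therefore holomorphic.

Treating both sides of $\omega_j$ in this way, and adding $p^\infty/z$, we find

$$
P(i\omega_j+u)=\sum_{n\ge0}u^{a_0+n/d}\beta_n(\ln u). \tag{9}
$$

Here $a_0$ is rational, the $\beta_n$ are polynomials of bounded degree, and $\beta_0\ne0$. The series converges absolutely for small $|u|$ and continues $P$ to $|\arg u|\le\pi$. Where $f$ is analytic, $P$ continues analytically across the axis.

The first term of (9) dominates for small $u$, so zeros of $P$ cannot accumulate at $i\omega_j$. They cannot accumulate at a regular point either, nor at infinity, where $P\sim1/z$. Thus $P$ has finitely many zeros in $\operatorname{Re}z\ge0$. For small $\delta>0$, its continuation has none in the strip $-2\delta<\operatorname{Re}z<0$, cut leftwards from each $i\omega_j$.

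Inverting (9) by a geometric series gives

$$
\frac1{P(i\omega_j+u)}=\sum_{n\ge0}u^{-a_0+n/d}\mathcal R_n(\ln u), \tag{10}
$$

with rational functions $\mathcal R_n$. The remainder after any term of exponent $b$ is $O(|u|^{b+1/(2d)})$. We call a nonzero term $u^b\mathcal R(\ln u)$ *irregular* unless $b$ is an integer and $\mathcal R$ is constant.

*An irregular term exists.* Let $\omega_*>0$ be the top of the support of $\mu$. Suppose that $1/P$, and hence $P$, were meromorphic at $i\omega_*$. Then $f(\omega)=\pi^{-1}\operatorname{Re}P(i\omega+0)$ would be meromorphic near $\omega_*$. It vanishes for $\omega>\omega_*$, so it would vanish on both sides, which is a contradiction. So $\omega_*$ is one of the $\omega_j$, and (10) has an irregular term there.

*Inversion.* The function $\tilde K_{\rm avg}=1/P-z$ is analytic at infinity and vanishes there. We shift its inversion contour to $\operatorname{Re}z=-\delta$. The vertical pieces give $O(e^{-\delta t})$, and the poles give modes of $M$. What remains is a loop around each cut, which we take to circle $i\omega_j$ at radius $1/t$.

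Let $u^b\mathcal R(\ln u)$ be the first irregular term at $i\omega_j$. The terms before it are integer powers of $u$. They contribute only if the power is negative, in which case $P$ vanishes at $i\omega_j$ and they give further modes of $M$. The terms after it give $O(t^{-b-1-1/(2d)})$.

Expand $\mathcal R$ in decreasing integer powers of $-\ln u$. Rescaling $u$ by $1/t$ and using Hankel's formula gives the standard estimate [20]

$$
\frac1{2\pi i}\int_{\rm loop}e^{ut}u^b(-\ln u)^n\,du=\frac{(\ln t)^n}{t^{b+1}}\Big[\Gamma_0+\frac{n\,\Gamma_1}{\ln t}+O\big((\ln t)^{-2}\big)\Big], \tag{11}
$$

where $\Gamma_0$ and $\Gamma_1$ are the value and derivative of $1/\Gamma$ at $-b$. There are two cases.

- If $b$ is not an integer, then $\Gamma_0\ne0$ and the highest power $n$ dominates.
- If $b$ is an integer, we first move the $n=0$ term to the regular terms. The highest remaining power has $n\ne0$. Either $\Gamma_0\ne0$, or $\Gamma_1\ne0$ because the zeros of $1/\Gamma$ are simple.

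Each point with an irregular term therefore contributes

$$
c_j\,e^{i\omega_jt}\,t^{-b_j-1}(\ln t)^{k_j}\big[1+O(1/\ln t)\big],\qquad c_j\ne0. \tag{12}
$$

Different frequencies cannot cancel, so keeping the contributions of largest order gives (7). The two cases also show that the order of (12) is never a pure nonnegative integer power of $t$. Thus the tail and $M$ cannot cancel each other, which gives the last two claims of Result 2.

### 2.3. A lower bound on the exponent

Following [7], let $\tilde\kappa(z)=\tilde K_{\rm avg}(z)/z=1/(zP(z))-1$. As $z\to0$ we have $zP\to p^\infty>0$. So $\tilde\kappa$ has an expansion like (9), with polynomials in $\ln z$.

We define $\zeta$ as the exponent of its first irregular term, with $\zeta=\infty$ if there is none. This is also the exponent of the first irregular term of $zP$. By (12), the nonoscillating part of the tail of $K_{\rm avg}$ is $t^{-2-\zeta}$ times a power of $\ln t$. The ansatz of [7] is

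$$
\tilde\kappa(z)\approx \frac1{p^\infty}-1+A_0z^\zeta+A_1z,\qquad0<\zeta<1. \tag{13}
$$

**Result 3.** *For every $L,J,\gamma,W$ and $\rho_B$,*

$$
\overline{\sum_{m\ne n}\frac{|w_{mn}|}{|E_m-E_n|}}\;\le\;T_*=\frac{\pi L}{4W}\,\|\rho_B\|\,r(D-r). \tag{14}
$$

*Consequently $\tilde\kappa(z)=1/p^\infty-1+o(z)$ and $\zeta>1$. As an asymptotic expansion, (13) holds only with $A_0=A_1=0$.*

The proof rests on the fact that the observable is conjugate to one of the random variables. In our sector $S^z=\Pi-1$. Shifting all the fields by $s$ therefore changes $H$ into $H+s\Pi-s$. We average over this one direction first, in the spirit of Wegner's estimate [21].

Consider $H_s=H+s\Pi$, and suppose that its spectrum is simple for some $s$. By Rellich's theorem [22] it has eigenvalues $E_m(s)$ and real orthonormal eigenvectors $e_m(s)$ that are analytic on the whole real line. We claim that

$$
\sum_m\int_{-\infty}^{\infty}\|e_m'(s)\|\,ds\le\pi\,r(D-r). \tag{15}
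$$

The bounds on such path lengths in [23, 24] depend on the spectral gap, which we cannot control here. The bound (15) depends only on dimensions.

For a real unit vector $u$, consider the Krylov determinant

$$
\det\big[u,H_su,\dots,H_s^{D-1}u\big]=\pm\prod_m\langle e_m(s),u\rangle\prod_{m<n}\big(E_n(s)-E_m(s)\big). \tag{16}
$$

The left side is a polynomial in $s$, and it is nonzero for almost every $u$. By Weyl's inequality, $r$ eigenvalues lie within $\|H\|$ of $s$, and the other $D-r$ lie within $\|H\|$ of $0$. Only $r(D-r)$ of the factors on the right can grow with $s$, each at most linearly. So the polynomial has degree at most $r(D-r)$.

All the factors on the right are analytic. Hence at most $r(D-r)$ pairs $(m,s)$ satisfy $\langle e_m(s),u\rangle=0$. Crofton's formula [25] states that the length of a curve on the unit sphere is $\pi$ times the mean number of its intersections with $u^\perp$, for uniformly distributed $u$. This proves (15).

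For all but finitely many $s$, first-order perturbation theory gives $\langle e_n,e_m'\rangle=\Pi_{mn}/(E_m-E_n)$. By the Cauchy–Schwarz inequality,

$$
\sum_{n\ne m}\frac{|w_{mn}|}{|E_m-E_n|}\le\Big(\sum_{n\ne m}\rho_{mn}^2\Big)^{1/2}\|e_m'\|\le\tfrac12\|\rho_B\|\,\|e_m'\|. \tag{17}
$$

The last step holds because the sum in brackets is the variance, in the state $e_m$, of an operator with spectrum in $[0,\|\rho_B\|]$.

Now use the coordinates $s=h_L$ and $y_i=h_i-h_L$ for $i<L$, which have unit Jacobian. Almost every line of fixed $y$ contains a point with simple spectrum. The lines that meet the cube fill a volume $L(2W)^{L-1}$ in $y$, since each leaves through one of the $L$ faces $h_i=W$. The average of a nonnegative quantity is thus at most $L/2W$ times a uniform bound on its integral over $s$. Together with (15) and (17), this gives (14).

In particular $\int|f|/|\omega|\,d\omega\le T_*$. For $z>0$, equation (3) gives

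$$
\frac{zP(z)-p^\infty}{z}=\int\frac{z|\omega|}{z^2+\omega^2}\,\frac{f(\omega)}{|\omega|}\,d\omega. \tag{18}
$$

The first factor in the integrand is at most $1/2$ and tends to zero pointwise. By dominated convergence, $zP-p^\infty=o(z)$. No nonzero term $z^b\beta(\ln z)$ with $0<b\le1$ is $o(z)$, so the expansion contains no such term. This proves Result 3.

### 2.4. An upper bound on the exponent

Level crossings produce spectral weight at low frequency, and so limit how large $\zeta$ can be. The link between the codimension of crossings and small spacings is classical [26, 27]. Our task is to exhibit a suitable crossing in (1).

**Result 4.** *Fix $J,W>0$. For every $\gamma$ outside a countable set and all sufficiently large even $L$, the following hold.*

*(a) The infinite-temperature state has $1<\zeta\le2$. So does every $\rho_B$ outside a proper linear subspace, including at least one product state.*

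*(b) Replace $H$ by $H+X$, where $X$ is a fixed real symmetric matrix on the sector. For almost every sufficiently small $X$, the infinite-temperature state has $\zeta=2$. There is then an $A>0$ such that*

$$
\tilde\kappa(z)=\frac1{p^\infty}-1+\frac{2A}{(p^\infty)^2}z^2\ln z+O(z^2), \tag{19}
$$

*and the nonoscillating tail of $K_{\rm avg}$ is $12A\,(p^\infty)^{-2}\,t^{-4}$.*

We call a degeneracy *conical* if the compressions of the $S_i^z$ to the eigenspace, together with the identity, span all real symmetric matrices on that space. Near such a point, let $Y(h)$ be the traceless part of $H$ on the corresponding spectral subspace, written in a smooth real orthonormal frame. Then $Y$ has a surjective derivative, so its independent entries can be used as some of the coordinates on the space of fields.

*A triple crossing.* Take uniform fields $h_i=s$, and put $x=s+g/2$ and $N=L/2$. For $0<x<W$ and large $L$ this point is inside the cube.

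A bath multiplet with spin $j\ge1$ and exchange energy $\epsilon$ gives an invariant plane spanned by $|0\rangle|j,0\rangle$ and $|1\rangle|j,-1\rangle$. Its levels are

$$
\epsilon-\frac x2\pm R_j,\qquad R_j=\tfrac12\sqrt{x^2+g^2j(j+1)}. \tag{20}
$$

A singlet gives only the upper sign. The lower eigenvector is $\cos\vartheta_j|0\rangle|j,0\rangle-\sin\vartheta_j|1\rangle|j,-1\rangle$, where $0<\vartheta_j<\pi/2$ and $\cos^2\vartheta_j=\frac12-x/(4R_j)$.

There is one multiplet with $j=N$, of energy $\epsilon_F$. Those with $j=N-1$ are the spin waves, of energy $\epsilon_F-\Delta$ with $\Delta=J(1-\cos q)$ and $q$ a nonzero multiple of $2\pi/L$. Since $R_N^2-R_{N-1}^2=\gamma^2/(4L)$, their lower levels meet when $R_N-R_{N-1}=\Delta$, that is, when

$$
\frac{\gamma^2}{4(R_N+R_{N-1})}=LJ(1-\cos q). \tag{21}
$$

As $L\to\infty$ the left side tends to $\gamma^2/(4\sqrt{x^2+\gamma^2/4})$, which sweeps a fixed interval as $x$ runs over $(0,W)$. In that interval the values of the right side are spaced by $O(L^{-1/2})$. So for large $L$ there is a solution with $0<q<\pi/2$. Three levels meet there: the $j=N$ level and the two with momenta $\pm q$.

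Suppose that a level of another multiplet, with spin $j$ and energy $\epsilon_F-\Delta'$, passes through the same point. Then $R_j^2=(R_N-\Delta')^2$. With $\theta=[N(N+1)-j(j+1)]/(2N)$, this reads

$$
2\Delta'R_N-\Delta'^2=\theta\,(2\Delta R_N-\Delta^2).
$$

It holds identically in $R_N$ only if $(\theta,\Delta')$ is $(0,0)$ or $(1,\Delta)$, which are the three multiplets already counted. Otherwise it allows at most one value of $R_N$, and so at most one value of $\gamma^2=4L(2\Delta R_N-\Delta^2)$. After excluding countably many $\gamma$, the degeneracy is exactly threefold.

*The crossing is conical.* As a basis take the $j=N$ state $|F\rangle$ and the two standing waves $|\varphi\rangle$, with profiles $\varphi_i\propto\cos qi$ and $\varphi_i\propto\sin qi$. Let $Z=\sum_iv_iS_i^z$ with $\sum_iv_i=0$. On states with one flipped spin, $Z$ is the diagonal matrix with entries $-v_i$.

The Wigner–Eckart theorem fixes its elements at any other magnetization $m$. They are proportional to $m$ between multiplets of equal spin, and to $\sqrt{N^2-m^2}$ between spins $N$ and $N-1$. Hence

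$$
\langle F|Z|F\rangle=0,\qquad\langle F|Z|\varphi\rangle=c_1\sum_iv_i\varphi_i,\qquad\langle\varphi|Z|\varphi'\rangle=c_2\sum_iv_i\varphi_i\varphi_i'.
$$

Up to nonzero normalizations,

$$
c_1=N\cos\vartheta_N\cos\vartheta_{N-1}+\sqrt{N^2-1}\,\sin\vartheta_N\sin\vartheta_{N-1},\qquad c_2=\sin^2\vartheta_{N-1},
$$

and neither vanishes. The choices $v_i=\cos qi$ and $\sin qi$ generate the two couplings to $|F\rangle$. The choices $v_i=\cos2qi$ and $\sin2qi$ generate the traceless part of the standing-wave block.

Up to the identity, the uniform shift gives the compression of $\Pi$, which is $\operatorname{diag}(\cos^2\vartheta_N,\cos^2\vartheta_{N-1},\cos^2\vartheta_{N-1})$. This is not a multiple of the identity because $x\ne0$. The five directions and the identity therefore span all real symmetric $3\times3$ matrices.

*Low-frequency weight.* Move to a nearby point where $Y$ is a small nonzero multiple of $\operatorname{diag}(1,1,-2)$. It is a conical double degeneracy, and by continuity $\Pi$ is not a multiple of the identity on its eigenspace.

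Use polar coordinates for the traceless $2\times2$ block near this point. The radius is the gap, and the angle determines the two eigenvectors. On an open range of angles, the element of $\Pi$ between them is bounded away from zero. At infinite temperature all the weights are nonnegative, so for some $c_3>0$ and all small $\varepsilon$,

$$
\mu([-\varepsilon,\varepsilon])\ge c_3\,\varepsilon^2. \tag{22}
$$

Thus $\int\omega^{-2}d\mu=\infty$, and $(zP-p^\infty)/z^2=\int d\mu/(z^2+\omega^2)$ diverges as $z\to0$. If $\zeta$ exceeded 2, Result 3 would give $zP-p^\infty=O(z^2)$. Hence $\zeta\le2$.

Both $P$ and $p^\infty$ are linear in $\rho_B$, so the condition $zP-p^\infty=O(z^2)$ defines a linear subspace. This subspace misses the infinite-temperature state, and so it misses at least one product state. This proves (a).

*Generic perturbations.* The proofs of Results 2 and 3 apply unchanged to $H+X$ for small $X$. The conical crossing persists by the implicit function theorem, and so does (22).

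The real symmetric matrices with a given pattern of multiplicities form a manifold, whose normal space consists of the traceless blocks on the eigenspaces [26]. By the parametric form of Sard's theorem, for almost every $X$ the map $h\mapsto H+X$ is transverse to all these manifolds. Every degeneracy is then conical.

In a bounded set of traceless symmetric matrices, those with a gap below $\varepsilon$ have volume $O(\varepsilon^2)$. This follows from the Jacobian $\prod_{m<n}|E_m-E_n|$ of diagonalization. Covering the cube with finitely many coordinate patches gives $\mu([-\varepsilon,\varepsilon])=O(\varepsilon^2)$.

By (8) and (22), this forces $f(\omega)=A|\omega|+O(|\omega|^{1+\eta})$ with $A>0$ and some $\eta>0$. Then (3) gives $zP=p^\infty-2Az^2\ln z+O(z^2)$, which is (19). By (11), $z^3\ln z$ corresponds to $6t^{-4}$, which completes (b).

## 3. Extracting long time populations

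The bound (14) turns the extraction of $p^\infty$ into a controlled approximation. Integrating (3) over time gives

$$
\int_0^T\big[\overline p(t)-p^\infty\big]dt=\int\sin(\omega T)\,\frac{f(\omega)}{\omega}\,d\omega. \tag{23}
$$

Together with (18), this shows that for all $T>0$ and $z>0$,

$$
\Big|\frac1T\int_0^T\overline p\,dt-p^\infty\Big|\le\frac{T_*}{T},\qquad\Big|\frac1{1+\tilde\kappa(z)}-p^\infty\Big|\le\frac{zT_*}{2}. \tag{24}
$$

Because (14) contains absolute values, the first bound also holds for the mean absolute error of a single realization, measured from its own infinite-time average. General finite-time equilibration bounds require information on the spacings between energy gaps [28]. Here $T_*$ is explicit, and it is independent of $J$ and $\gamma$.

The function $f/\omega$ is integrable, so the Riemann–Lebesgue lemma applies to (23). The error of the time average is therefore $o(1/T)$, and we obtain the sum rule

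$$
\lim_{T\to\infty}\int_0^T\big[\overline p(t)-p^\infty\big]dt=0. \tag{25}
$$

The integrand is continuous and not identically zero, so it takes both signs. The averaged population must fall below $p^\infty$ at some time. A dip of this kind, the correlation hole, is usually derived from random matrix statistics [11]. Here it occurs at every disorder strength and coupling. By contrast, a term $A_0z^\zeta$ with $0<\zeta<1$ would make the integral in (25) grow as $T^{1-\zeta}$.

None of this contradicts the agreement with exact diagonalization reported in [7]. Those fits use times $Jt\le10^2$, whereas $T_*$ is exponentially large in $L$. Our results show that an exponent $\zeta<1$ obtained in this way describes an intermediate window. In any finite bath it must give way to $\zeta>1$, and in the setting of Result 4(b) to the form (19).

## 4. Exponential growth of the memory kernel

We return to the modes $M(t)$ in (7), and to their counterparts in single realizations. Ng and Rabani [7] asked whether the poles responsible for growth approach the imaginary axis as $L\to\infty$ or stay away from it. The first alternative always holds.

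**Result 5.** *Let the bath start in a product state. For every realization of the fields, each pole of $\tilde K$ satisfies $\operatorname{Re}z\le CL^{-1/4}$, where $C$ depends only on $J$ and $\gamma$. The same holds for $\tilde K_{\rm avg}$.*

By (5), $\|B(t)\phi\|^2\le\lambda(t)^2$, where $\lambda(t)^2=c\gamma^2(1+Jt)/L$. Duhamel's formula for (6) then shows that $\|\psi_0-\phi\|$ and $\|\psi_1\|$ are at most $t\lambda(t)$. Using $\|B\|\le\gamma/2$, we obtain for all $t\ge0$

$$
|\dot p(t)|\le2\|\psi_1\|\,\|B\psi_0\|\le\frac{c\gamma^2}{L}\,t\,(2+\gamma t)(1+Jt). \tag{26}
$$

A pole with $\nu=\operatorname{Re}z>0$ is a zero of $z\tilde p(z)=1+\int_0^\infty e^{-zt}\dot p\,dt$. It therefore requires

$$
1\le\frac{c\gamma^2}{L}\Big[\frac2{\nu^2}+\frac{2(2J+\gamma)}{\nu^3}+\frac{6J\gamma}{\nu^4}\Big],
$$

which gives $\nu\le CL^{-1/4}$. The bound (26) survives averaging, so the same argument applies to $K_{\rm avg}$.

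The same identity gives a criterion for a pure power law. If $\int_0^\infty|\dot{\overline p}|\,dt<1$, then $zP$ is bounded away from zero in the right half-plane, and $M=0$ in (7).

Growing modes are also absent whenever $\mu$ is positive, because then $\operatorname{Re}P>0$ for $\operatorname{Re}z>0$. This covers the infinite-temperature state, for which [7] noted that the projector is self-adjoint. It also covers the Néel state at $J=0$. There, permutation symmetry gives all product states the same $\overline p$ as their uniform mixture.

The term $M$ cannot be dropped in general. For the Néel state with $L=2$, $J=0$ and zero fields, (20) gives $p=\frac79+\frac29\cos(3gt/2)$. The function $i\tilde p(i\omega)$ changes sign at $\omega=\sqrt7g/2$, away from the level differences $g/2$, $g$ and $3g/2$. For small $W$, the function $iP(i\omega)$ is still real and continuous near this frequency and still changes sign. So $K_{\rm avg}$ keeps an undamped oscillation.

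## 5. Discussion and conclusions

We have shown that the memory kernel of the averaged central spin dynamics has a power-law tail in every finite bath, on both sides of the localization crossover. The tail comes from the singularities of the averaged spectral density. Its nonoscillating part is faster than $t^{-3}$, so the true exponent lies outside the range previously proposed. The reason is that the qubit population is conjugate to the mean of the random fields, and the eigenvectors can rotate only by a bounded total angle as that mean is varied. The same fact gives the error bounds (24) and the sum rule (25).

Several questions remain open. We have proved $\zeta\le2$ for infinite-temperature and generic bath states, but not for the Néel state in particular, whose weights can cancel. The value $\zeta=2$ agrees with the random matrix expectation, but our proof of it needs an arbitrarily small generic perturbation of (1). Oscillating terms in (7) may decay more slowly than the nonoscillating one, and we have not computed their exponents.

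Our long-time statements are also not uniform in $L$. If $L\to\infty$ is taken first, Result 1 reduces the rescaled kernel to a correlation function of the isolated ring, whose decay at $J>0$ we have not determined. The window between fixed times and the final asymptotic regime is where the fits of [7] apply, and it is the natural place to look for a signature of delocalization in the memory.
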